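\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\Eq}{\mathbf{Eq}}
\newcommand{\SUB}{\mathbf{SUB}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\col}{col}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
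\newtheorem{claim}{Claim}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Lattices of convex sets and of partitions]
{Sublattices of lattices of convex sets and of partitions.\\
The finite representation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Co(V)$ be the lattice of convex subsets of a vector space $V$, let $\Eq(X)$ be the lattice of equivalence relations on a set $X$, and let $\J(L)$ be the set of join-irreducible elements of a lattice $L$. We prove the following.

\begin{all}{Theorem}
Every finite lattice $L$ embeds
\begin{enumerate}
\item into $\Co(\QQ^d)$, as a lattice of convex polyhedra, with $d<2|L|^4$;
\item into $\Eq(X)$, with $|X|\leq 2^{7|\J(L)|^2}$.
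\end{enumerate}
\end{all}

Every finite lattice is also a lattice of bounded convex subsets of a finite-dimensional space. The second statement gives a singly exponential bound in the Pudl\'ak--T\r{u}ma theorem, by a short and explicit construction, and we show that exponential growth cannot be avoided. We also solve two problems of Semenova and Wehrung on lattices of order-convex sets.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The order-convex subsets of a poset $P$ form a lattice $\Co(P)$, and the convex subsets of a vector space $V$ over a totally ordered field form a lattice $\Co(V)$. Both are \emph{convex geometries}. A systematic study of the sublattices of convex geometries was started by K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov~\cite{AGT}.

For posets, the embedding problem was settled by M. Semenova and F. Wehrung~\cite{SeWe}. The sublattices of the lattices $\Co(P)$ form a finitely based variety $\SUB$, and a finite member $L$ of $\SUB$ requires only a poset of size quadratic in $|\J(L)|$. For vector spaces, the same authors proved in~\cite{WeSe} that \emph{every} lattice embeds into some $\Co(V)$. However, they obtain a finite-dimensional $V$ only for finite \emph{lower bounded} lattices; see also Adaricheva~\cite{Ad04}. This leaves the following question, a form of which is among the problems that close~\cite{WeSe}.

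\begin{all}{The finite-dimensional problem}
Does every finite lattice embed into $\Co(\QQ^d)$, for some natural number $d$? Can the convex sets be taken bounded?
\end{all}

More is known about lattices of \emph{relatively} convex sets, that is, traces of convex sets on a fixed subset of $\RR^d$. K. Kashiwabara, M. Nakamura, and Y. Okamoto~\cite{KNO} represent every finite convex geometry by means of finite point configurations. G.\,M. Bergman~\cite{Berg} represents every finite lattice by traces on a union of lines; see also the discussion in~\cite{Ad14}. These results do not require any control of the intersections of the convex hulls outside the fixed subset.

Bergman's result rests on the model for all finiteness theorems of this kind. P.\,M. Whitman~\cite{Whit} embedded every lattice into a partition lattice $\Eq(X)$, and more than thirty years later P. Pudl\'ak and J. T\r{u}ma~\cite{PuTu} showed that $X$ can be taken finite if the lattice is finite. Their proof is difficult and produces extremely large sets. They end their paper by asking how effective the embedding can be made, and they record a test case that their method does not reach.

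\begin{all}{Problem of \cite{PuTu}}
Can the dual of $\Eq(4)$ be embedded into $\Eq(2^{1000})$?
\end{all}

Here we answer both questions. Every finite lattice $L$ is a lattice of convex polyhedra in dimension less than $2|L|^4$ (Theorem~\ref{T:Poly}). It is also a lattice of bounded convex sets in finite dimension (Theorem~\ref{T:Bounded}). Finally, it embeds into $\Eq(X)$ with $|X|\leq2^{7|\J(L)|^2}$ (Theorem~\ref{T:Part}). We know of no earlier singly exponential bound, and Example~\ref{Ex:Exp} shows that some lattices require $|X|\geq2^{|L|/8}$. None of our proofs uses~\cite{PuTu}. In particular, Sections~\ref{S:Leaders} and~\ref{S:States}, which can be read on their own, contain a complete proof of the Pudl\'ak--T\r{u}ma theorem.

The common difficulty is that a free construction adds new witnesses for every join, and these need witnesses in their turn. For a general finite lattice the process does not stop. We go the other way. We start from a large structure in which joins are easy to realize, and we cut out a part of it on which the meets are correct. The cut has to leave enough room for the joins, and we achieve this in two ways.
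\begin{itemize}
\item[(1)] On a cone, the vanishing of \emph{one} nonnegative linear form can impose many equations. So we need few equations compared with the dimension, and any error in them can be corrected (Section~\ref{S:Cones}).

\item[(2)] In a product of finite chains, \emph{one} coordinate can record the residues of all the others. This rules out small discrepancies, while every coordinate is free to take over the task of recording (Section~\ref{S:Leaders}).
\end{itemize}

In Section~\ref{S:Univ} we derive bounds for counterexamples to universal sentences. There we also return to order-convex sets and solve Problems~1 and~2 of~\cite{SeWe}. Section~\ref{S:Pbs} collects some remaining questions.

\section{Basic concepts}\label{S:Basic}

Up to the end of Section~\ref{S:States}, $L$ is a finite lattice with $n\geq2$ elements and with bounds $0$ and $1$. A \emph{$\seq{0,1}$-embedding} is a lattice embedding that preserves both bounds. We denote by $M_3$ the five-element modular nondistributive lattice. For a subset $X$ of a poset, $\upw X$ and $\dnw X$ are the upper and the lower subset generated by $X$.

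We fix a totally ordered field $\FF$. In $\Co(\FF^d)$, the meet is the intersection, the join is the convex hull of the union, and the zero is $\es$. A \emph{polyhedron} is the solution set of finitely many weak affine inequalities with rational coefficients. It is a \emph{polyhedral cone} if the inequalities can be taken homogeneous. The join of two polyhedral cones is their sum. A set is \emph{semilinear} if it is a finite Boolean combination of polyhedra.

We use three standard facts, see~\cite{Schr}. They follow from Fourier--Motzkin elimination, which is valid over any totally ordered field.
\begin{itemize}
\item[(F1)] If the convex cone generated by a finite subset $G$ of $\FF^d$ is not $\FF^d$, then some nonzero linear form is nonnegative on $G$.
\item[(F2)] The bounded polyhedra are the convex hulls of the finite subsets of $\QQ^d$.
\item[(F3)] The image of a semilinear set under a rational linear map is semilinear.
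\end{itemize}

\section{Blocks, rules, and linear forms}\label{S:Cones}

\subsection{The cones $K(a)$}
A \emph{rule} is a two-element subset $\rho$ of $L$; we put $\ol\rho=\bigwedge\rho$. Let $R$ be the set of all rules. A \emph{block} is a triple $\beta=\seq{\ell,\rho,\eps}$, where $\ell\in L\setminus\set{0}$, $\rho\in R$, and $\eps\in\set{1,-1}$. We call $\ell$ the \emph{level} of $\beta$. The \emph{coordinates} of $\beta$ are the elements of the nonempty set
 \[
 I_\beta=\setm{\seq{\beta,m,j}}{m\in L,\ \ell\nleq m,\ j\in\set{0,1}}.
 \]
The \emph{color} of $i=\seq{\beta,m,j}$ is $\col(i)=m$. Thus every color that occurs in a block occurs there twice. Let $I$ be the union of all the $I_\beta$. Then
 \begin{equation}\label{Eq:Size}
 |R|=n(n-1)/2,\qquad |I_\beta|<2n,\qquad |I|<2n^4.
 \end{equation}

We say that $x\in\FF^I$ is \emph{minimal at} $i\in I_\beta$, if $x_i\leq x_j$ for all $j\in I_\beta$. For $a\in L$, we put
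 \[
 K(a)=\setm{x\in\FF^I}{x\text{ is minimal at every }i\text{ with }\col(i)\geq a}.
 \]
This is a polyhedral cone, and it increases with $a$. We have $K(1)=\FF^I$, while $K(0)$ consists of the vectors that are constant on each $I_\beta$.

\begin{lemma}\label{L:KJoin}
$K(a\vee b)=K(a)+K(b)$, for all $a$, $b\in L$.
\end{lemma}

\begin{proof}
Let $x\in K(a\vee b)$. After subtracting an element of $K(0)$, we may assume that $x$ has minimum $0$ on each block. Let $z$ agree with $x$ on the coordinates of color $\geq a$ and vanish elsewhere, and put $y=x-z$. Both vectors are nonnegative. The vector $y$ vanishes on the colors $\geq a$, so $y\in K(a)$. Since $x$ vanishes on the colors $\geq a\vee b$, the vector $z$ vanishes on the colors $\geq b$, so $z\in K(b)$. The other containment is clear.
\end{proof}

\subsection{The forms $f_\rho$}
Let $\rho$ be a rule and let $\beta$ be any block, of level $\ell$. If $\ell\leq\ol\rho$, then $\beta$ has no coordinate of color $\geq\ol\rho$, and we put $g_{\rho,\beta}=h_{\rho,\beta}=0$. Otherwise we choose $m\in\rho$ with $\ell\nleq m$, depending only on $\ell$ and $\rho$. With $j=\seq{\beta,m,0}$, we put
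 \[
 g_{\rho,\beta}(x)=\sum_{i\in I_\beta,\ \col(i)\in\rho}(x_i-x_j),\qquad
 h_{\rho,\beta}(x)=\sum_{i\in I_\beta,\ \col(i)\geq\ol\rho}(x_i-x_j).
 \]
We define a linear form on $\FF^I$ by
 \begin{equation}\label{Eq:frho}
 f_\rho=\sum_\beta h_{\rho,\beta}
 +n^3\sum_{\ell\neq0}\ \sum_{\eps=\pm1}\eps\,g_{\rho,\seq{\ell,\rho,\eps}}.
 \end{equation}
The first sum runs over all blocks, and it will correct the meets. The second sum involves only the blocks that carry $\rho$, and it will let us adjust the values of the various forms independently.

\begin{lemma}\label{L:Positive}
Let $\rho=\set{a,b}$ be a rule and let $x\in K(a)\cap K(b)$. Then $f_\rho(x)\geq0$, with equality if{f} $x\in K(\ol\rho)$. In particular, $f_\rho$ vanishes on $K(c)$ whenever $c\leq\ol\rho$.
\end{lemma}

\begin{proof}
The vector $x$ is minimal at every coordinate with color in $\rho$. So every $g_{\rho,\beta}(x)$ is zero and every term of $h_{\rho,\beta}(x)$ is nonnegative. All these terms vanish if{f} $x$ is minimal at every coordinate of color $\geq\ol\rho$.
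\end{proof}

For $a$, $b\in L$, we put $R(a,b)=\setm{\rho\in R}{a\nleq\ol\rho\text{ and }b\nleq\ol\rho}$.

\begin{lemma}\label{L:Adjust}
Let $a$, $b\in L\setminus\set{0}$, and let $\lambda_\rho\in\FF$, for $\rho\in R(a,b)$. Then there exists $w\in K(a)\cap(-K(b))$ such that $f_\rho(w)=\lambda_\rho$ for all $\rho\in R(a,b)$.
\end{lemma}

\begin{proof}
Let $\rho\in R(a,b)$. Choose $u$, $v\in\rho$, possibly equal, with $a\nleq u$ and $b\nleq v$. For $\eps=\pm1$, consider the block $\beta=\seq{a\vee b,\rho,\eps}$, and let $w_{\rho,\eps}\in\FF^I$ be the characteristic vector of
 \[
 S=\set{\seq{\beta,u,0}}\cup\setm{i\in I_\beta}{\col(i)\geq b}.
 \]
No color of $\beta$ lies above both $a$ and $b$, so no element of $S$ has color $\geq a$. Hence $w_{\rho,\eps}\in K(a)$. As $S$ contains all coordinates of $\beta$ of color $\geq b$, we also have $-w_{\rho,\eps}\in K(b)$.

The set $S$ contains $\seq{\beta,u,0}$ but not $\seq{\beta,v,1}$. Therefore the terms of $g_{\rho,\beta}(w_{\rho,\eps})$ are not all zero. They lie either all in $\set{0,1}$ or all in $\set{0,-1}$, so their sum is a nonzero integer $\gamma_\rho$. It does not depend on $\eps$. Since $w_{\rho,\eps}$ vanishes outside $I_\beta$, it follows from \eqref{Eq:Size} and \eqref{Eq:frho} that
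 \begin{equation}\label{Eq:Dominant}
 |f_\rho(w_{\rho,\eps})-\eps\gamma_\rho n^3|\leq2n,\qquad
 |f_\sigma(w_{\rho,\eps})|\leq2n\quad\text{for }\sigma\neq\rho.
 \end{equation}

It suffices to show that the vectors $\seq{f_\sigma(w_{\rho,\eps})\mid\sigma\in R(a,b)}$ generate $\FF^{R(a,b)}$ as a convex cone. Suppose not. By (F1), there is a nonzero $t\in\FF^{R(a,b)}$ such that $\sum_\sigma t_\sigma f_\sigma(w_{\rho,\eps})\geq0$ for all $\rho$ and $\eps$. Choose $\rho$ with $|t_\rho|$ largest, and then $\eps$ with $\eps\gamma_\rho t_\rho<0$. By \eqref{Eq:Dominant},
 \[
 \sum_\sigma t_\sigma f_\sigma(w_{\rho,\eps})\leq|t_\rho|\,(-n^3+2n|R|)<0,
 \]
a contradiction.
\end{proof}

\section{The polyhedra associated with a finite lattice}\label{S:Poly}

Put $\delta_\rho=1$ if $\ol\rho=0$, and $\delta_\rho=0$ otherwise. In the space $V=\FF\times\FF^I$ we consider, for $a\in L$, the polyhedral cone
 \[
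 C(a)=\setm{\seq{\tau,x}}{\tau\geq0,\ x\in K(a),\text{ and }
 f_\rho(x)=-\delta_\rho\tau\text{ for all }\rho\in R}.
 \]
It increases with $a$. We write $\tau(v)$ for the first component of $v\in V$.

\begin{lemma}\label{L:CMeet}
$C(a)\cap C(b)=C(a\wedge b)$, for all $a$, $b\in L$. Furthermore, $\tau$ vanishes on $C(0)$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\set{a,b}$ is a rule. If $\seq{\tau,x}\in C(a)\cap C(b)$, then $f_\rho(x)=-\delta_\rho\tau\leq0$, so $x\in K(a\wedge b)$ by Lemma~\ref{L:Positive}. If $\seq{\tau,x}\in C(0)$, then $-\tau=f_{\set{0,1}}(x)=0$ by the same lemma.
\end{proof}

\begin{lemma}\label{L:CJoin}
Let $a$, $b\in L\setminus\set{0}$. Every $v\in C(a\vee b)$ can be written $v=v'+v''$, with $v'\in C(a)$, $v''\in C(b)$, and $\tau(v')=\tau(v'')$.
\end{lemma}

\begin{proof}
Let $v=\seq{\tau,x}$. By Lemma~\ref{L:KJoin}, $x=y+z$ with $y\in K(a)$ and $z\in K(b)$. Replacing $y$ and $z$ by $y+w$ and $z-w$, for a suitable $w$ given by Lemma~\ref{L:Adjust}, we may assume that
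 \begin{equation}\label{Eq:Halves}
 f_\rho(y)=f_\rho(z)=f_\rho(x)/2
 \end{equation}
for all $\rho\in R(a,b)$. Now let $\rho\in R\setminus R(a,b)$, say $a\leq\ol\rho$. Then $f_\rho(y)=0$ by Lemma~\ref{L:Positive}. Also $\ol\rho\neq0$, so $f_\rho(x)=0$. Thus \eqref{Eq:Halves} holds for every rule, and we can take $v'=\seq{\tau/2,y}$ and $v''=\seq{\tau/2,z}$.
\end{proof}

\begin{lemma}\label{L:Witness}
Let $\ell$, $m\in L$ with $\ell\nleq m$.
\begin{itemize}
\item[(i)] There exists $v\in C(\ell)$ with $\tau(v)=1$.
\item[(ii)] There exists $z_{\ell,m}=\seq{0,x}\in C(\ell)\cap(-C(\ell))$ such that, in some block of level $\ell$, the vector $x$ takes distinct values at the two coordinates of color $m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{L:Adjust}, there is $w\in K(\ell)$ with $f_\rho(w)=-\delta_\rho$ for all $\rho\in R(\ell,\ell)$. For any other rule we have $\ell\leq\ol\rho$, so both sides are zero. Take $v=\seq{1,w}$.

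(ii) Consider the vectors supported by the coordinates $\seq{\beta,m,0}$, with $\beta$ of level $\ell$. They form a subspace of dimension $2|R|$. This subspace is contained in $K(\ell)$, because a block of level $\ell$ has no color $\geq\ell$. It contains a nonzero solution $x$ of the $|R|$ equations $f_\rho(x)=0$, and this $x$ is as required.
\end{proof}

We have reached our first representation theorem.

\begin{theorem}\label{T:Poly}
Let $L$ be a finite lattice with at least two elements and let $\FF$ be a totally ordered field. Then, for some $d<2|L|^4$, there is a $\seq{0,1}$-embedding from $L$ into $\Co(\FF^d)$ whose values are polyhedra. There is also an embedding from $L$ into $\Co(\FF^d)$ whose values are polyhedral cones.
\end{theorem}

\begin{proof}
Put $\varphi(a)=\setm{x\in\FF^I}{\seq{1,x}\in C(a)}$. By Lemma~\ref{L:CMeet}, $\varphi$ preserves meets and $\varphi(0)=\es$. If $a$ and $b$ are nonzero, then, by Lemma~\ref{L:CJoin}, every point of $\varphi(a\vee b)$ is the midpoint of a point of $\varphi(a)$ and a point of $\varphi(b)$. So $\varphi$ preserves joins.

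Let $\ell\nleq m$. By Lemma~\ref{L:Witness}(i), there is $y\in\varphi(\ell)$. For the vector $x$ of Lemma~\ref{L:Witness}(ii), $y+x$ also belongs to $\varphi(\ell)$. An element of $K(m)$ takes equal values at the two coordinates of color $m$ of any block, so $y$ and $y+x$ cannot both belong to $\varphi(m)$. Hence $\varphi$ is an embedding.

The set $\varphi(1)$ is a nonempty affine subspace of $\FF^I$ defined over $\QQ$. We identify it with $\FF^d$, where $d\leq|I|<2n^4$. This proves the first statement. The same lemmas show that $a\mapsto\setm{x}{\seq{0,x}\in C(a)}$ is an embedding. Its values are polyhedral cones in the direction space of $\varphi(1)$.
\end{proof}

\section{Bounded convex sets}\label{S:Bounded}

One cannot simply truncate the polyhedra of Theorem~\ref{T:Poly}, because the vectors $v'$ and $v''$ of Lemma~\ref{L:CJoin} may be much longer than $v$. We shall store most of $v$ in new nonnegative coordinates, and decompose only a small remainder. First we specify which of the new coordinates a point is allowed to use.

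Put $\Pi=\setm{\seq{\ell,m}\in L^2}{\ell\nleq m}$. We say that $v=\seq{\tau,x}\in V$ is \emph{raised} at $\seq{\ell,m}\in\Pi$, if some block of level $\ell$ has a coordinate of color $m$ at which $x$ is not minimal. For example, $z_{\ell,m}$ is raised at $\seq{\ell,m}$. If a sum is raised at a pair, then so is one of its terms. For $v\in C(a)$, we put
 \[
 \Lambda(a,v)=\setm{\seq{\ell,m}\in\Pi}{\ell\leq a\text{ or }v\text{ is raised at }\seq{\ell,m}}.
 \]
This set does not change if $v$ is multiplied by a positive scalar.

\begin{lemma}\label{L:Lambda}
The following statements hold, for all $a$, $b\in L$.
\begin{itemize}
\item[(i)] If $a\leq b$, $v\in C(a)$, and $v'\in C(b)$, then $\Lambda(a,v)\subseteq\Lambda(b,v+v')$.
\item[(ii)] If $v\in C(a\wedge b)$, then $\Lambda(a,v)\cap\Lambda(b,v)=\Lambda(a\wedge b,v)$.
\item[(iii)] If $v\in C(a)$, then $\Lambda(a,v)$ contains no pair of the form $\seq{\ell,a}$.
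\item[(iv)] The decomposition of Lemma~\textup{\ref{L:CJoin}} can be chosen so that
 \[
 \Lambda(a\vee b,v)\subseteq\Lambda(a,v')\cup\Lambda(b,v'').
 \]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $v=\seq{\tau,x}$ and $v'=\seq{\tau',x'}$. Let $\seq{\ell,m}\in\Lambda(a,v)$ with $\ell\nleq b$. Then $x$ is not minimal at some coordinate $i$ of color $m$, in a block of level $\ell$. This block has a coordinate $j$ of color $b$, and both $x$ and $x'$ are minimal at $j$. Hence $x_i+x'_i>x_j+x'_j$, so $v+v'$ is raised at $\seq{\ell,m}$.

Items (ii) and (iii) follow at once from the definitions.

(iv) Let $z$ be the sum of all $z_{\ell,m}$ with $\seq{\ell,m}\in\Pi$ and $\ell\leq a\vee b$. Each of these vectors belongs to $C(a\vee b)$, and so does $v-z$. Decompose all of them by Lemma~\ref{L:CJoin}, and add the decompositions to obtain $v=v'+v''$. Let $\seq{\ell,m}\in\Lambda(a\vee b,v)$. If $\ell\leq a\vee b$, then one of the two parts of $z_{\ell,m}$ is raised at $\seq{\ell,m}$, and we apply (i). Otherwise $v$ is raised at $\seq{\ell,m}$, thus so is $v'$ or $v''$.
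\end{proof}

Let $\nm{v}$ be the largest absolute value of a coordinate of $v\in V$. For $\ell\neq0$, it follows from (F2) that $\setm{v\in C(\ell)}{\nm{v}\leq1}$ is the convex hull of a finite set $\Gamma_\ell$ of rational points. We put
 \[
 T=\setm{\seq{\ell,m,\gamma}}{\seq{\ell,m}\in\Pi,\ \gamma\in\Gamma_\ell},\qquad
 W=\FF\times V\times\FF^T.
 \]
Denote by $e_{\ell,m,\gamma}$ the canonical basis vectors of $\FF^T$. Let $N$ be the subspace of $W$ spanned by the vectors
 \[
 r_{\ell,\gamma}=\Bigl\langle1,\ \gamma,\ -\sum_{m\ngeq\ell}e_{\ell,m,\gamma}\Bigr\rangle,
 \qquad\text{for }\ell\neq0\text{ and }\gamma\in\Gamma_\ell.
 \]
For $a\in L$, let $D(a)$ be the set of all $\seq{t,v,s}\in W$ such that
\begin{itemize}
\item[(D1)] $v\in C(a)$, $\tau(v)>0$, and $t>\nm{v}$;
\item[(D2)] $s\geq0$, and $s_{\ell,m,\gamma}>0$ implies that $\seq{\ell,m}\in\Lambda(a,v)$.
\end{itemize}
By Lemma~\ref{L:Lambda}(i), $D(a)$ increases with $a$, and it is closed under sums and under multiplication by positive scalars. Observe also that $D(0)=\es$.

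\begin{lemma}\label{L:DMeet}
Let $w=\seq{t,v,s}\in D(a)$ and $w'=\seq{t',v',s'}\in D(b)$ be congruent modulo $N$. Then $w$ is congruent to an element of $D(a\wedge b)$. If $s=0$, then $w$ itself belongs to $D(a\wedge b)$.
\end{lemma}

\begin{proof}
Write $w'-w=\sum c_{\ell,\gamma}r_{\ell,\gamma}$, so that $s'_{\ell,m,\gamma}=s_{\ell,m,\gamma}-c_{\ell,\gamma}$. If $c_{\ell,\gamma}>0$, then $s_{\ell,m,\gamma}>0$ for all $m\ngeq\ell$. By (D2) and Lemma~\ref{L:Lambda}(iii), $a$ is not among those $m$. So $\ell\leq a$, whence $\gamma\in C(a)$. Symmetrically, $c_{\ell,\gamma}<0$ implies that $\gamma\in C(b)$.

Denoting positive and negative parts by $c^+$ and $c^-$, we put
 \[
 w''=\seq{t'',v'',s''}=w+\sum c^+_{\ell,\gamma}r_{\ell,\gamma}
 =w'+\sum c^-_{\ell,\gamma}r_{\ell,\gamma}.
 \]
Then $v''\in v+C(a)$ and $v''\in v'+C(b)$. Hence $v''\in C(a\wedge b)$ and $\tau(v'')>0$. Since $\nm{\gamma}\leq1$ for all $\gamma$, we have $t''>\nm{v''}$. The vector $s''$ is the componentwise minimum of $s$ and $s'$. So $s''\geq0$, and $s''_{\ell,m,\gamma}>0$ implies, by Lemma~\ref{L:Lambda}(i,ii), that
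 \[
 \seq{\ell,m}\in\Lambda(a,v)\cap\Lambda(b,v')
 \subseteq\Lambda(a,v'')\cap\Lambda(b,v'')=\Lambda(a\wedge b,v'').
 \]
Therefore $w''\in D(a\wedge b)$. If $s=0$, then no $c_{\ell,\gamma}$ is positive, so $w''=w$.
\end{proof}

\begin{lemma}\label{L:DJoin}
$D(a\vee b)\subseteq D(a)+D(b)+N$, for all $a$, $b\in L\setminus\set{0}$.
\end{lemma}

\begin{proof}
Put $\ell=a\vee b$ and let $w=\seq{t,v,s}\in D(\ell)$. We can write $v=\sum_{\gamma\in\Gamma_\ell}c_\gamma\gamma$, with all $c_\gamma\geq0$ and $\sum c_\gamma=\nm{v}$. Let $v=v'+v''$ be as in Lemma~\ref{L:Lambda}(iv). Choose $\eta\in\FF$ with $0<\eta<1$ and $\eta(\nm{v'}+\nm{v''})<t-\nm{v}$. Then
 \[
 w-(1-\eta)\sum_\gamma c_\gamma r_{\ell,\gamma}=\seq{t^*,\eta v,s^*},
 \]
where $t^*\geq t-\nm{v}$. So $t^*=t'+t''$ for some $t'>\nm{\eta v'}$ and $t''>\nm{\eta v''}$.

The vector $s^*$ is obtained from $s$ by increasing some coordinates $\seq{\ell,m,\gamma}$, and all the corresponding pairs $\seq{\ell,m}$ belong to $\Lambda(\ell,v)$. Thus every nonzero coordinate of $s^*$ is positive and lies over a pair in $\Lambda(a,v')\cup\Lambda(b,v'')$. Distributing these coordinates accordingly, we obtain $s^*=s'+s''$ with $\seq{t',\eta v',s'}\in D(a)$ and $\seq{t'',\eta v'',s''}\in D(b)$.
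\end{proof}

\begin{theorem}\label{T:Bounded}
Let $\FF$ be a totally ordered field. Every finite lattice has a zero-preserving embedding into some $\Co(\FF^d)$ whose values are bounded semilinear sets.
\end{theorem}

\begin{proof}
Let $n_\ell$ be the number of elements $m\ngeq\ell$. The linear form
 \[
 \omega(t,v,s)=t+\sum_{\seq{\ell,m,\gamma}\in T}s_{\ell,m,\gamma}/n_\ell
 \]
vanishes on $N$ and is positive on $D(1)$. The set $\setm{w\in D(a)}{\omega(w)=1}$ is convex, semilinear, and bounded. By (F3), so is its image $\psi(a)$ in $W/N$. By Lemmas~\ref{L:DMeet} and~\ref{L:DJoin}, $\psi$ is a lattice homomorphism, and $\psi(0)=\es$.

Let $a\nleq b$. By the proof of Theorem~\ref{T:Poly}, there is $v\in C(a)\setminus C(b)$ with $\tau(v)>0$. After scaling, $\nm{v}<1$. The class of $\seq{1,v,0}$ belongs to $\psi(a)$. By the last statement of Lemma~\ref{L:DMeet}, it does not belong to $\psi(b)$.
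\end{proof}

The Boolean combinations in Theorem~\ref{T:Bounded} cannot be replaced by conjunctions, even if strict inequalities are allowed.

\begin{proposition}\label{P:NoConj}
Let $M$ be obtained from $M_3$ by adding a new zero. Then $M$ has no embedding into any $\Co(\FF^d)$ whose values are bounded solution sets of finite systems of weak and strict affine inequalities.
\end{proposition}

\begin{proof}
Otherwise we obtain a copy $Z\subset A,B,C\subset D$ of $M_3$ made of nonempty sets of this kind. The closure of such a set is obtained by making all its inequalities weak. Hence any two of $\ol A$, $\ol B$, $\ol C$ have intersection $\ol Z$. Any two of them also have join $\ol D$. So every vertex of $\ol D$ lies in at least two of them, thus in $\ol Z$. Therefore all five sets have closure $\ol D$.

It follows that $A$ and $B$ are obtained from $\ol D$ by removing some faces. Then so is $A\cup B$, which is therefore convex. Hence $C\subseteq A\cup B$, so $C=Z$, a contradiction.
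\end{proof}

\section{Leaders and codewords}\label{S:Leaders}

We turn to partitions. Put $J=\J(L)$ and $k=|J|$. We cut the chain
 \[
 \Omega=\set{0,1,\dots,6\cdot21^k-1}
 \]
into the intervals $\set{6i,\dots,6i+5}$, that we call \emph{cells}. The elements $6i+3$ are \emph{central}. A central element is divisible by $3$, and every integer at distance at most $2$ from it lies in its cell.

We fix a bijection from the set of cells onto $(\ZZ/7\ZZ)^J\times(\ZZ/3\ZZ)^J$. For $t\in\Omega$, we denote by $\seq{s_t,r_t}$ the pair attached to the cell of $t$.

A \emph{word} is a map from a subset of $J$ to $\Omega$. For distinct $p$ and $q$ in the domain of a word $w$, we say that $p$ \emph{beats} $q$ in $w$, if
 \[
 s_{w(p)}(q)-s_{w(q)}(p)\in\set{1,2,4}\quad\text{in }\ZZ/7\ZZ.
 \]
This depends only on the cells of $w(p)$ and $w(q)$. Since $\set{1,2,4}$ is disjoint from its negative, two elements never beat each other. The underlying tournament on seven points is classical, see P. Erd\H{o}s~\cite{Erd}. We use it to tell which coordinate was rewritten last, in the manner of the bounded time-stamps of A. Israeli and M. Li~\cite{IsLi}.

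\begin{definition}\label{D:Leader}
Let $w$ be a word with domain $D$. An element $p\in D$ \emph{leads} $w$, if $w(p)$ is central and, for every $q\in D\setminus\set{p}$,
 \[
 p\text{ beats }q\text{ in }w\quad\text{and}\quad w(q)\equiv r_{w(p)}(q)\pmod3.
 \]
A \emph{codeword} is a word that is empty or has a leader.
\end{definition}

If $p$ leads $w$, then it leads every restriction of $w$ to a set containing $p$.

\begin{lemma}\label{L:Separated}
Let $w$ and $w'$ be codewords with the same domain $D$. If $|w(q)-w'(q)|\leq2$ for all $q\in D$, then $w=w'$.
\end{lemma}

\begin{proof}
We may assume that $D\neq\es$. Let $p$ lead $w$ and let $p'$ lead $w'$. Since $w(p)$ is central, $w'(p)$ lies in its cell. Likewise, $w(p')$ lies in the cell of $w'(p')$. If $p\neq p'$, it follows that $p$ and $p'$ beat each other in $w$, which is impossible. So $p=p'$, and $w(p)=w'(p)$ since both are central. For every other $q\in D$, the integers $w(q)$ and $w'(q)$ are then congruent modulo $3$, thus equal.
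\end{proof}

We denote by $w[p\mapsto t]$ the word obtained from $w$ by changing its value at $p$ to $t$.

\begin{lemma}\label{L:TakeLead}
Let $p\in J$, and let $w$, $w'\in\Omega^J$ be congruent modulo $3$ at every $q\neq p$. Then there are at least two $t\in\Omega$ such that $p$ leads both $w[p\mapsto t]$ and $w'[p\mapsto t]$.
\end{lemma}

\begin{proof}
Every element of $\ZZ/7\ZZ$ is a difference of two elements of $\set{1,2,4}$. So for each $q\neq p$ there is $s(q)\in\ZZ/7\ZZ$ such that both $s(q)-s_{w(q)}(p)$ and $s(q)-s_{w'(q)}(p)$ belong to $\set{1,2,4}$. Let $r(q)$ be the residue of $w(q)$ modulo $3$. Choose $s(p)$ and $r(p)$ arbitrarily, and let $t$ be the central element of the cell attached to $\seq{s,r}$.
\end{proof}

We fix a total ordering of $J$. Let $Q\subseteq J$, with elements $p_1$, \dots, $p_h$ in that order. A \emph{$Q$-sweep} of $w\in\Omega^J$ is a sequence $w=w_0$, $w_1$, \dots, $w_h$ in $\Omega^J$ such that, for $1\leq i\leq h$, the word $w_i$ agrees with $w_{i-1}$ outside $p_i$ and is led by $p_i$. We call $w_h$ the \emph{result} of the sweep. By Lemma~\ref{L:TakeLead}, every $w\in\Omega^J$ has a $Q$-sweep. The result agrees with $w$ outside $Q$, and its values on $Q$ are central.

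\begin{lemma}\label{L:Sweep}
Let $Q\subseteq J$.
\begin{itemize}
\item[(i)] The restriction of the result of a $Q$-sweep to any set $D\subseteq J$ that meets $Q$ is a codeword.
\item[(ii)] If $w$, $w'\in\Omega^J$ agree outside $Q$, then some word can be reached from each of them by two successive $Q$-sweeps.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $i$ be largest with $p_i\in D$. Then $w_h\res D=w_i\res D$, and this word is led by $p_i$.

(ii) Sweep each word once. The results are congruent modulo $3$ at every element of $J$. By Lemma~\ref{L:TakeLead}, we can now sweep both of them by writing the same value at each step, since this keeps them congruent. The two words so obtained are equal.
\end{proof}

\section{The partitions associated with a finite lattice}\label{S:States}

For $m\in L$, we put $J_m=\setm{p\in J}{p\nleq m}$. So $J_0=J$ and $J_1=\es$. Two words are \emph{close}, if they differ by at most $1$ at every point where both are defined.

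\begin{definition}\label{D:State}
A \emph{state} is a family $x=\seq{x_m\mid m\in L}$ of pairwise close codewords, where $x_m$ has domain $J_m$. We denote by $X$ the set of all states. For $a\in L$, we put
 \[
 \theta(a)=\setm{\seq{x,y}\in X^2}{x_a=y_a}\in\Eq(X).
 \]
\end{definition}

The set $X$ is nonempty. Indeed, if $w$ is the result of a $J$-sweep, then, by Lemma~\ref{L:Sweep}(i), the family $\seq{w\res J_m\mid m\in L}$ is a state.

\begin{lemma}\label{L:ThetaMeet}
$\theta(a)\cap\theta(b)=\theta(a\wedge b)$, for all $a$, $b\in L$. Furthermore, $\theta(0)$ is the equality relation and $\theta(1)=X^2$.
\end{lemma}

\begin{proof}
Let $x$, $y\in X$ with $x_a=y_a$ and $x_b=y_b$, and let $m\geq a\wedge b$. Every $p\in J_m$ belongs to $J_a$ or to $J_b$, say to $J_a$. Both $x_m(p)$ and $y_m(p)$ are then at distance at most $1$ from $x_a(p)=y_a(p)$. By Lemma~\ref{L:Separated}, $x_m=y_m$.

Thus $\theta(a)\cap\theta(b)\subseteq\theta(m)$ whenever $a\wedge b\leq m$. The case $a=b$ shows that $\theta$ is order-preserving, and the first statement follows. Also $x_0=y_0$ implies that $x_m=y_m$ for all $m$. Finally, $x_1$ is always the empty word.
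\end{proof}

We say that $w\in\Omega^J$ \emph{fits} a state $x$, if $w$ is close to every $x_m$. For example, $x_0$ fits $x$.

\begin{lemma}\label{L:Rewrite}
Let $w$ fit the state $x$, and suppose that $p$ leads $w'=w[p\mapsto t]$. Put $y_m=x_m$ if $p\leq m$, and $y_m=w'\res J_m$ otherwise. Then $y$ is a state, $w'$ fits $y$, and $\seq{x,y}\in\theta(p)$.
\end{lemma}

\begin{proof}
If $p\nleq m$, then $p$ leads $y_m$. So all the $y_m$ are codewords. If $p\leq m$, then $w'$ agrees with $w$ on $J_m$, so $w'$ is close to $y_m=x_m$. Those $y_m$ are pairwise close, and the remaining ones are restrictions of $w'$. Hence $y$ is a state and $w'$ fits $y$. Finally, $y_p=x_p$.
\end{proof}

\begin{lemma}\label{L:SweepState}
Let $Q\subseteq J$ and put $e=\bigvee Q$. Let $w$ fit the state $x$, and let $w^*$ be the result of a $Q$-sweep of $w$. Put
 \[
 y_m=\begin{cases}x_m&\text{if }e\leq m,\\ w^*\res J_m&\text{otherwise.}\end{cases}
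 \]
Then $y$ is a state, $w^*$ fits $y$, and $\seq{x,y}\in\bigvee_{p\in Q}\theta(p)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:Rewrite} at each step of the sweep. If $e\leq m$, then the component at $m$ is never changed. Otherwise $J_m$ meets $Q$. Let $i$ be largest with $p_i\in J_m$. The final component at $m$ is then $w_i\res J_m=w^*\res J_m$.
\end{proof}

\begin{lemma}\label{L:ThetaJoin}
$\theta(a)\vee\theta(b)=\theta(a\vee b)$, for all $a$, $b\in L$.
\end{lemma}

\begin{proof}
Put $e=a\vee b$ and $Q=\setm{p\in J}{p\leq a\text{ or }p\leq b}$, so that $e=\bigvee Q$. Write $\equiv$ for $\theta(a)\vee\theta(b)$. This relation is contained in $\theta(e)$, and it contains $\theta(p)$ for all $p\in Q$. Let $E$ be a class of $\theta(e)$. We must prove that $x\equiv y$ for all $x$, $y\in E$.

By Lemma~\ref{L:ThetaMeet}, the words $x_m$, for $m\geq e$, are the same for all $x\in E$. Their domains are disjoint from $Q$. Let $B$ be the set of all $v\in\Omega^{J\setminus Q}$ that are close to each of them. Then $B$ is a product of intervals of $\Omega$. Say that $v\in\Omega^{J\setminus Q}$ \emph{suits} $x\in E$, if $v$ extends to a word that fits $x$. This implies that $v\in B$.

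\begin{claim}\label{Cl:Same}
If $v$ suits both $x$ and $y$ in $E$, then $x\equiv y$.
\end{claim}

\begin{proof}[Proof of Claim]
Extend $v$ to words that fit $x$ and $y$, respectively. By Lemma~\ref{L:Sweep}(ii), two $Q$-sweeps bring both extensions to the same word $w^*$. Applying Lemma~\ref{L:SweepState} twice on each side, we obtain states $x'\equiv x$ and $y'\equiv y$. Their components at $m$ are both $x_m=y_m$ if $e\leq m$, and both $w^*\res J_m$ otherwise. So $x'=y'$.
\end{proof}

\begin{claim}\label{Cl:Step}
If $v$ suits $x\in E$ and $v'\in B$ is close to $v$, then $v'$ suits some $y\equiv x$.
\end{claim}

\begin{proof}[Proof of Claim]
Extend $v$ to a word that fits $x$, and let $w^*$ and $y$ be given by Lemma~\ref{L:SweepState}. Then $w^*$ extends $v$. Let $w'\in\Omega^J$ agree with $w^*$ on $Q$ and with $v'$ elsewhere. It is close to $w^*$, thus to $y_m$ whenever $e\nleq m$. Since $v'\in B$, it is also close to $y_m$ whenever $e\leq m$. So $w'$ fits $y$.
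\end{proof}

Now let $x$, $y\in E$. The restrictions $v$ and $v'$ of $x_0$ and $y_0$ to $J\setminus Q$ suit $x$ and $y$, respectively. As $B$ is a product of intervals, there is a finite sequence in $B$ from $v$ to $v'$ whose consecutive terms are close. By repeated use of Claim~\ref{Cl:Step}, $v'$ suits some $z\equiv x$. By Claim~\ref{Cl:Same}, $z\equiv y$.
\end{proof}

Our second main result follows.

\begin{theorem}\label{T:Part}
Let $L$ be a finite lattice with $k\geq1$ join-irreducible elements. Then $L$ has a $\seq{0,1}$-embedding into $\Eq(X)$, for a set $X$ such that
 \[
 |X|\leq(6\cdot21^k)^k\leq2^{7k^2}.
 \]
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:ThetaMeet} and~\ref{L:ThetaJoin}, $\theta$ is a lattice homomorphism that preserves the bounds. A state $x$ is determined by $x_0\in\Omega^J$, so $|X|\leq|\Omega|^k$.

Let $a\nleq b$ in $L$. Choose $p\in J$ with $p\leq a$ and $p\nleq b$, and choose a state $x$. By Lemma~\ref{L:TakeLead}, there are distinct $t$, $t'\in\Omega$ such that $p$ leads both $x_0[p\mapsto t]$ and $x_0[p\mapsto t']$. Let $y$ and $y'$ be the corresponding states given by Lemma~\ref{L:Rewrite}. Then $\seq{y,y'}\in\theta(p)\subseteq\theta(a)$, while $y_b(p)=t\neq t'=y'_b(p)$. So $\theta(a)\nsubseteq\theta(b)$, and $\theta$ is an embedding.
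\end{proof}

The dual of $\Eq(4)$ has seven join-irreducible elements, namely the partitions with two classes, and $(6\cdot21^7)^7<2^{234}$. So the general bound settles the test case of~\cite{PuTu}.

\begin{corollary}\label{C:Eq4}
The dual of $\Eq(4)$ embeds into $\Eq(2^{234})$.
\end{corollary}

\section{Lower bounds}\label{S:Lower}

The two examples of this section show that the size in Theorem~\ref{T:Part} must grow exponentially with $|L|$, and that the dimension in Theorem~\ref{T:Poly} must grow at least linearly.

\begin{example}\label{Ex:Exp}
For every $r\geq1$, a lattice with $4r$ elements that embeds into no $\Eq(X)$ with $|X|<2^{r/2}$.
\end{example}

\begin{proof}
Take atoms $p_1$, \dots, $p_r$ and a chain $p_1=c_1<c_2<\dots<c_r$, with $p_i\leq c_j$ if{f} $i\leq j$. Take a disjoint copy of this poset, with elements $q_i$ and $d_i$, and add a common zero and a common unit. We obtain a lattice with $4r$ elements, in which $p_i\vee q_j=1$ for all $i$ and $j$.

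Let $\theta$ embed this lattice into $\Eq(X)$, with $X$ finite. Choose a $\theta(1)$-class that is not a $\theta(0)$-class, and let $Y$ be the set of $\theta(0)$-classes in it. Then $2\leq|Y|\leq|X|$, and $\theta$ induces a homomorphism to $\Eq(Y)$ that preserves the bounds. Let $[y]_a$ be the class of $y\in Y$ under the image of $a$, and put
 \[
 h(a)=\frac1{|Y|}\sum_{y\in Y}\log_2|[y]_a|.
 \]
We need a familiar entropy inequality:
 \begin{equation}\label{Eq:Entropy}
 a\wedge b=0\quad\text{implies that}\quad h(a)+h(b)\leq h(a\vee b).
 \end{equation}
Indeed, the map $y\mapsto\seq{[y]_a,[y]_b}$ is then one-to-one, so $\sum_{y\in G}|[y]_a|\,|[y]_b|\leq|G|^2$ for every class $G$ of $a\vee b$. Hence $|[y]_a|\,|[y]_b|/|[y]_{a\vee b}|$ has average at most $1$ on $Y$, and \eqref{Eq:Entropy} follows from the concavity of the logarithm.

Since $p_i\vee q_j=1$, the classes $[y]_{p_i}$ and $[y]_{q_j}$ cannot both be singletons. So, for each $y$, either all the $[y]_{p_i}$ or all the $[y]_{q_j}$ have at least two elements. Applying \eqref{Eq:Entropy} along both chains, we obtain
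 \[
 r\leq\sum_ih(p_i)+\sum_jh(q_j)\leq h(c_r)+h(d_r)\leq2\log_2|Y|.\qedhere
 \]
\end{proof}

\begin{example}\label{Ex:Dim}
For every $r\geq1$, a lattice with $4r+5$ elements that has no embedding with polyhedral values into $\Co(\RR^d)$, for $d<r$.
\end{example}

\begin{proof}
Stack $r+1$ copies of $M_3$, identifying the unit of each copy with the zero of the next. In any embedding, the upper $r$ copies consist of nonempty sets. So it suffices to prove that $\dim Z<\dim D$ for every copy $Z\subset A,B,C\subset D$ of $M_3$ made of nonempty polyhedra.

Suppose that the dimensions are equal, and work in the affine hull of $D$. A generic segment from the interior of $Z$ to an interior point of $A$ outside $Z$ leaves $Z$ at a point $z$ in the relative interior of a facet. This point is interior to $A$. Let $H$ be the half-space that contains $Z$ and is bounded by that facet. Since $A\cap B=Z$, the convex set $B$ coincides with $H$ near $z$, so $B\subseteq H$. Likewise $C\subseteq H$. Hence $A\subseteq B\vee C\subseteq H$, although $z$ is interior to $A$, a contradiction.
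\end{proof}

\section{Universal sentences and order-convex sets}\label{S:Univ}

Our representation theorems bound the size of a counterexample to any universal sentence, in particular to any quasi-identity.

\begin{corollary}\label{C:Univ}
For a universal sentence $\Phi$ of lattice theory with $s$ subterms, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ holds in all lattices;
\item[(ii)] $\Phi$ holds in $\Co(\QQ^d)$, for $d=2^{4s+1}$;
\item[(iii)] $\Phi$ holds in $\Eq(X)$, for $|X|=2^{7s^2}$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\Phi$ fails in some lattice, and let $S$ be the set of values of its subterms in a counterexample. The joins of the nonempty subsets of $S$, together with $\bigwedge S$, form a lattice $L$ in which the subterms keep their values. So $\Phi$ fails in $L$. Since $|L|\leq2^s$ and $\J(L)\subseteq S$, Theorems~\ref{T:Poly} and~\ref{T:Part} show that (ii) and (iii) fail. The converse implications are trivial.
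\end{proof}

Problem~1 of~\cite{SeWe} asks whether $\SUB$ is generated by its finite members as a quasivariety. Problem~2 asks whether the lattices $\Co(P)$ have a decidable universal theory. The analogue of Corollary~\ref{C:Univ} for order-convex sets answers both. Its proof is much simpler, and is an instance of the filtration method of modal logic, see~\cite{BRV}.

\begin{proposition}\label{P:Filtration}
If a universal sentence with $s$ subterms fails in $\Co(P)$ for some poset $P$, then it fails in $\Co(Q)$ for some poset $Q$ with $|Q|\leq4^s$.
\end{proposition}

\begin{proof}
Let $X_1$, \dots, $X_s\in\Co(P)$ be the values of the subterms in a counterexample. For $x\in P$, put
 \[
 \pi(x)=\bigl\langle\setm{i}{x\in\upw X_i},\ \setm{i}{x\in\dnw X_i}\bigr\rangle.
 \]
Order $Q=\pi[P]$ by inclusion in the first component and reverse inclusion in the second. Then $\pi$ is order-preserving. The set $Y_i=\setm{\seq{A,B}\in Q}{i\in A\cap B}$ is order-convex, and $\pi^{-1}[Y_i]=\upw X_i\cap\dnw X_i=X_i$.

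If $\pi(x)\in\upw Y_i$, then $i$ belongs to the first component of $\pi(x)$, so $x\in\upw X_i$. The converse holds because $\pi$ is order-preserving. Thus $\pi^{-1}[\upw Y_i]=\upw X_i$, and dually $\pi^{-1}[\dnw Y_i]=\dnw X_i$.

In any poset, the join of order-convex sets $U$ and $U'$ is $(\upw U\cup\upw U')\cap(\dnw U\cup\dnw U')$. Hence $\pi^{-1}$ sends $Y_i\vee Y_j$ to $X_i\vee X_j$, and of course $Y_i\cap Y_j$ to $X_i\cap X_j$. Since $\pi$ is surjective, $\pi^{-1}$ is one-to-one on the subsets of $Q$. So the $Y_i$ are the values of the subterms in a counterexample in $\Co(Q)$.
\end{proof}

By \cite[Theorem~6.7]{SeWe}, the members of $\SUB$ are exactly the lattices that embed into some $\Co(P)$. We obtain the following.

\begin{corollary}\label{C:SUB}
The finite lattices $\Co(Q)$ generate $\SUB$ as a quasivariety. The universal theory of the class of all lattices $\Co(P)$ is decidable.
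\end{corollary}

\section{Open problems}\label{S:Pbs}

Let $\mu(n)$ be the least size of a set $X$ such that every $n$-element lattice embeds into $\Eq(X)$. By Theorem~\ref{T:Part} and Example~\ref{Ex:Exp}, the order of magnitude of $\log\mu(n)$ lies between $n$ and $n^2$.

\begin{problem}
Is $\log\mu(n)=O(n)$?
\end{problem}

By Theorem~\ref{T:Poly} and Example~\ref{Ex:Dim}, the corresponding dimension for real polyhedra has order of magnitude between $n$ and $n^4$. The dimension in Theorem~\ref{T:Bounded} depends on the sizes of the sets $\Gamma_\ell$, for which we have no polynomial bound.

\begin{problem}
What is the least dimension in which every $n$-element lattice is a lattice of polyhedra? Is a polynomial dimension sufficient for bounded convex sets?
\end{problem}

B. J\'onsson~\cite{Jons} proved that every lattice has a representation by equivalence relations in which $\alpha\vee\beta=\alpha\circ\beta\circ\alpha\circ\beta$. Whether a finite lattice has such a representation on a finite set is asked in \cite[Question~3.20]{Wor}. The paths constructed in Lemma~\ref{L:ThetaJoin} are long, and we cannot answer even the following weaker question.

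\begin{problem}
Is there an integer $c$ such that every finite lattice embeds into a finite $\Eq(X)$, with each join equal to an alternating product of at most $c$ factors?
\end{problem}

\end{document}
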